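\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Pfs}{P_{\mathrm{fs}}}
\newcommand{\Pcs}{P_{\mathrm{cs}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}

\begin{document}

\title{A Short Construction of the Metric Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Metric Coalescent (MC) is a Markov chain on finitely supported probability measures whose atoms merge at rates depending on their distance. Lanoue proved that it has a unique cadlag, Feller continuous extension to all probability measures on a locally compact Polish space, and that this extension comes down from infinity when the initial support is compact. We give a short proof by a moment duality with finitely many tokens. The proof works on every Polish space.
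\end{abstract}

\tableofcontents

\section{Introduction}

In the Compulsive Gambler process of Aldous, Lanoue and Salez \cite{ALS}, finitely many agents meet in pairs at random times, and at each meeting both stake everything they own on a fair game. Placing the agents in a metric space, with meeting rates determined by distance, gives the Metric Coalescent (MC). The main theorem of Lanoue \cite{Lanoue} says that the MC can be started from an arbitrary distribution of wealth, including a non-atomic one.

The proof in \cite{Lanoue}, the only one we know of, builds the process from an infinite system of ranked tokens, using two exchangeability properties and Kingman's paintbox theorem. It then verifies the Markov property, agreement with the finite chain, and Feller continuity one at a time, the last by a quantitative coupling. Section 7.5 of that paper leaves open a proof by moments and names two obstacles. There are too many orders in which $n$ tokens can merge, and the probability of a given order is discontinuous in the initial measure.

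We give a proof by moments, in which no moment has to be computed. An identity about a single meeting expresses the $n$-th moments of the finite chain through the positions of $n$ tokens. When all starting points are driven by the same clocks, these positions are almost surely continuous at any given starting point. So the transition kernel of the finite chain extends by continuity. The extension is Feller continuous and agrees with the finite chain by its definition, and it inherits the semigroup property by density. The argument needs no infinite particle system, no exchangeability theory and no coupling estimates.

\subsection{Setup}

For a separable metrizable space $E$, let $P(E)$ be its Borel probability measures with the weak topology. Let $\Pfs(E)$ and $\Pcs(E)$ be those with finite and with compact support. We write $C_b(E)$ for the bounded continuous functions and $\mu(f)=\int f\,d\mu$. A function $f$ of $n$ variables defines the \textbf{polynomial}
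$$
F_f(\mu)=\mu^{\otimes n}(f).
$$
We use the portmanteau theorem and the following textbook facts; see \cite[Chapter 1]{Bil} and \cite[Chapter II]{Par}.
\begin{enumerate}
\item[(F1)] $\Pfs(E)$ is dense in $P(E)$. If $E$ is compact, so is $P(E)$. If $E$ is Polish, so is $P(E)$, and every $\mu\in P(E)$ is tight.
\item[(F2)] $F_f$ is continuous for $f\in C_b(E^n)$, and $\mu\mapsto\mu(B)$ is Borel for Borel $B$.
\item[(F3)] If $B\subset E$ is Borel, then $P(B)$ is homeomorphic in the natural way to the Borel subset $\{\mu:\mu(B)=1\}$ of $P(E)$. (Apply the portmanteau theorem for open sets.)
\end{enumerate}

A Markov process on $P(S)$ means a time-homogeneous one, with a law for each initial state. It is \textbf{Feller continuous} if its transition operators map $C_b(P(S))$ into itself.

\subsection{The Metric Coalescent}

Let $(S,d)$ be a complete separable metric space. Let $\phi\colon(0,\infty)\to[0,\infty)$ be continuous, and put $r(a,b)=\phi(d(a,b))$ for $a\neq b$.

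The \textbf{finite MC} is the following Markov chain on $\Pfs(S)$. In state $\mu$, each unordered pair of atoms $\{a,b\}$ meets at rate $r(a,b)$. Their combined mass then goes to $a$ with probability $\mu(\{a\})/\mu(\{a,b\})$, and to $b$ otherwise.\footnote{This is the fair game described and used in \cite{ALS,Lanoue}. The displayed rate in Section 1.2 of \cite{Lanoue} has the winner and loser interchanged.} Only finitely many states can be reached from a given one. We write $M_t$ for the transition kernel of this chain.

\subsection{Extension to $P(S)$}

We adopt the two hypotheses of \cite{Lanoue}.
\begin{enumerate}
\item[(H1)] $\phi$ is strictly positive.
\item[(H2)] $\phi(s)\to\infty$ as $s\downarrow0$.
\end{enumerate}
Set $r(a,a)=\infty$. By (H2), the map $r\colon S\times S\to[0,\infty]$ is then continuous.

The following is Theorem 1.2 of \cite{Lanoue}, where $S$ is also assumed locally compact.

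\begin{theorem}\label{thm:main}
There is a cadlag, Feller continuous Markov process $(\mu_t)_{t\ge0}$ on $P(S)$, unique in law, for which the following hold whenever $\mu_0\in\Pcs(S)$.
\begin{enumerate}
\item[(1)] Almost surely, $\mu_t\in\Pfs(S)$ for every $t>0$.
\item[(2)] For every $t_0>0$, the process $(\mu_{t_0+t})_{t\ge0}$ has the law of the finite MC started from $\mu_{t_0}$.
\end{enumerate}
\end{theorem}

\subsection{Overview}

Section \ref{sec:token} proves the duality and the continuity of the dual. Section \ref{sec:feller} extends the kernel $M_t$ to $P(S)$. Section \ref{sec:finite} treats finite support, Section \ref{sec:paths} produces cadlag paths, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:further} shows that (H1) can be dropped.

Several ingredients come from earlier work. The rule that the lowest token wins is from \cite{ALS,Lanoue}, where its resemblance to the look-down construction \cite{DK} is noted. Both papers use it to compute second moments. Lemma \ref{lem:meeting} is a version, for independent samples, of the merging step in \cite[Section 2.4]{ALS}. The observation in Lemma \ref{lem:ties} appears within the coupling of \cite[Section 7.4]{Lanoue}. Both papers also use the comparison with Kingman's coalescent and the martingales $\mu_t(f)$.

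Our duality is an intertwining of the kind studied by Rogers and Pitman \cite{RP}. Obtaining a Feller semigroup from a dual is a known method; see Evans \cite{Evans} and Depperschmidt, Greven and Pfaffelhuber \cite{DGP}, and see \cite{HOV} for a similar use of the Stone--Weierstrass theorem. Section \ref{sec:paths} adapts the usual regularization of Feller processes \cite[Section III.2]{RY}. No result of these papers is assumed below; we quote only textbook theorems.

\section{The Token Process}
\label{sec:token}

Fix $n\ge1$. For each $x\in S^n$ we will define a right-continuous process $X^x(t)\in S^n$, the positions of $n$ tokens started at $x$. Write $Q_tf(x)=\E f(X^x(t))$. The aim of this section is the following.

\begin{prop}\label{prop:dual}
Let $t\ge0$ and $f\in C_b(S^n)$. Then
\begin{enumerate}
\item[(a)] $M_tF_f(\mu)=F_{Q_tf}(\mu)$ for every $\mu\in\Pfs(S)$;
\item[(b)] $Q_tf\in C_b(S^n)$.
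\end{enumerate}
\end{prop}

\subsection{Construction}

Let $a\ne b$ be letters of any alphabet. For a word $w=(w_1,\dots,w_n)$, let $\theta_{ab}w$ be the word obtained by \emph{overwriting every $a$ and every $b$ with whichever of the two occurs first}. For example,
$$
\theta_{ab}(c,b,a,c,a)=(c,b,b,c,b).
$$
The map $\theta_{ab}$ introduces no new letter, leaves at most one of $a,b$ present, and does nothing unless both are present.

Take independent mean one exponential variables $e_{ij}$, $1\le i<j\le n$, the same for every $x$. Define the meeting times
$$
t_{ij}(x)=e_{ij}/r(x_i,x_j).
$$
Starting from the word $(1,2,\dots,n)$, apply $\theta_{ij}$ for each pair with $t_{ij}(x)\le t$, in order of meeting time, breaking ties lexicographically. Call the resulting word $u^x(t)$. Its $k$-th letter is the \textbf{owner} of token $k$, and we put each token at its owner's site:
$$
X^x_k(t)=x_{u^x_k(t)}.
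$$
Call the pair $i<j$ \textbf{coincident} if $x_i=x_j$. These are the pairs that meet at time zero.

\begin{lemma}\label{lem:ties}
Applying $\theta_{ij}$ for all coincident pairs, in any order, turns $(1,\dots,n)$ into the word whose $k$-th letter is $\min\{i:x_i=x_k\}$.
\end{lemma}

\begin{proof}
Let $C=\{i:x_i=x_k\}$. At every stage the letters from $C$ occupy exactly the positions in $C$, so the letter $\min C$ in the first of these positions is never overwritten. Every pair in $C$ is treated at some stage, so no two different letters from $C$ survive.
\end{proof}

Hence $X^x(0)=x$, and $i\mapsto x_i$ is at all times a bijection from the letters present in $u^x(t)$ to the sites present in $X^x(t)$. When $i$ and $j$ are both present, $\theta_{ij}$ acts on positions as $\theta_{x_ix_j}$. Repeating $\theta_{ij}$ later would have no effect, so for each non-coincident pair we may equally apply it at all points of an independent Poisson process of rate $r(x_i,x_j)$. Thus if $x\in A^n$ with $A\subset S$ finite, $X^x$ is the Markov chain on $A^n$ with generator
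\begin{equation}\label{eq:H}
Hf=\sum_{\{a,b\}\subset A}r(a,b)\,(f\circ\theta_{ab}-f),
\end{equation}
where the sum is over unordered pairs of distinct points.

\subsection{A Single Meeting}

Applying $\theta_{ab}$ to a sample has the same effect as playing the fair game and sampling afterwards.

\begin{lemma}\label{lem:meeting}
Let $\nu\in\Pfs(S)$ and $a\ne b$. Let $\nu'$ be the random outcome of a meeting of $a$ and $b$, with $\nu'=\nu$ unless both are atoms of $\nu$. Then for every function $f$ of $n$ variables,
$$
\E F_f(\nu')=F_{f\circ\theta_{ab}}(\nu).
$$
\end{lemma}

\begin{proof}
Let $\xi$ have law $\nu^{\otimes n}$. If $a$ or $b$ is not an atom, then $\theta_{ab}\xi=\xi$ almost surely and we are done. Otherwise let $p,q>0$ be their masses, and form $\xi^*$ by replacing every $a$ and $b$ in $\xi$ with a blank.

Given $\xi^*$, the first blank, if there is one, hides $a$ with probability $p/(p+q)$. So $\theta_{ab}\xi$ has the law of $\xi^*$ with all blanks filled by one independent letter $W$, equal to $a$ with probability $p/(p+q)$ and to $b$ otherwise. Given $W$, the filled word is an independent sample from $\nu$ with the mass $p+q$ moved to $W$. That measure has the law of $\nu'$.
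\end{proof}

\subsection{Proof of Proposition \ref{prop:dual}}

\begin{proof}
(a) Let $A=\supp\mu$, and let $G$ be the generator of the finite MC on the finite set of states reachable from $\mu$. By Lemma \ref{lem:meeting} and \eqref{eq:H}, for every $g\colon A^n\to\R$,
$$
GF_g=\sum_{\{a,b\}\subset A}r(a,b)\,(F_{g\circ\theta_{ab}}-F_g)=F_{Hg}.
$$
Iterating gives $G^kF_f=F_{H^kf}$ for all $k$. Both $G$ and $H$ are finite matrices, so summing the exponential series gives $e^{tG}F_f=F_{e^{tH}f}$. This is (a).

(b) Since $Q_0f=f$, fix $t>0$ and $x\in S^n$. Almost surely the meeting times $t_{ij}(x)$ that lie in $(0,\infty)$ are distinct and different from $t$. Fix such an outcome.

By continuity of $r$, we have $t_{ij}(y)\to t_{ij}(x)$ as $y\to x$. So for $y$ close enough to $x$, the meetings for $y$ up to time $t$ are as follows. First come all the pairs that are coincident for $x$, in some order. Then come the pairs with $0<t_{ij}(x)<t$, in the same order as for $x$. By Lemma \ref{lem:ties} the order within the first group is irrelevant, so $u^y(t)=u^x(t)$.

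Hence $X^y(t)\to X^x(t)$ almost surely as $y\to x$. Bounded convergence gives $Q_tf(y)\to Q_tf(x)$.
\end{proof}

\section{The Markov Property and Feller Continuity}
\label{sec:feller}

We now extend the transition kernel from $\Pfs(S)$ to $P(S)$.

\begin{prop}\label{prop:kernel}
There is a Feller continuous semigroup of Markov kernels $(P_t)_{t\ge0}$ on $P(S)$ with $P_t(\mu,\cdot)=M_t(\mu,\cdot)$ for $\mu\in\Pfs(S)$. For every $\mu\in P(S)$ it satisfies
\begin{align}
P_tF_f(\mu)&=F_{Q_tf}(\mu) &&\text{for } f\in C_b(S^n),\label{eq:dual}\\
\int\nu(f)\,P_t(\mu,d\nu)&=\mu(f) &&\text{for bounded Borel } f\colon S\to\R.\label{eq:mean}
\end{align}
\end{prop}

Every Polish space is homeomorphic to a Borel subset of the Hilbert cube \cite[Theorem 4.14]{Kec}. We therefore regard $S$ as a Borel subspace of a compact metrizable space $\bar S$, and by (F3) we regard $P(S)$ as a Borel subspace of the compact space $P(\bar S)$. For locally compact $S$ the one-point compactification will do. Rates are never evaluated outside $S$.

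\begin{proof}
Fix $t$. We claim that for each $F\in C(P(\bar S))$, the function $M_tF$ on $\Pfs(S)$ has a continuous extension $P_tF$ to $P(S)$. Such an extension is unique by (F1).

If $F=F_f$ with $f\in C(\bar S^n)$, then Proposition \ref{prop:dual}, applied to the restriction of $f$ to $S^n$, and (F2) show that $F_{Q_tf}$ is a continuous extension. As $n$ varies, these polynomials form an algebra that contains the constants and separates the points of $P(\bar S)$. By the Stone--Weierstrass theorem, any $F$ is a uniform limit of such polynomials $F_k$. The continuous functions $P_tF_k$ are uniformly Cauchy on the dense set $\Pfs(S)$, because $M_t$ is a contraction. So they converge uniformly on $P(S)$, which proves the claim.

The functional $F\mapsto P_tF(\mu)$ is linear, positive and sends $1$ to $1$ when $\mu\in\Pfs(S)$, and so by density for every $\mu\in P(S)$. By the Riesz representation theorem it is given by a unique probability measure $P_t(\mu,\cdot)$ on $P(\bar S)$. This measure is weakly continuous in $\mu$, and equals $M_t(\mu,\cdot)$ for $\mu\in\Pfs(S)$.

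A single token never moves, so $Q_tf=f$ when $n=1$. Thus the identity in \eqref{eq:mean} holds for $f\in C(\bar S)$. Each side integrates $f$ against a probability measure on $\bar S$, so it holds for all bounded Borel $f$. Taking $f=1_S$ shows that $P_t(\mu,\cdot)$ is carried by $P(S)$. By (F3), $\mu\mapsto P_t(\mu,\cdot)$ is continuous from $P(S)$ to $P(P(S))$. So $P_t$ is a Markov kernel that preserves $C_b(P(S))$.

Finally, consider \eqref{eq:dual} and the identities $P_0F=F$ and $P_{s+t}F=P_sP_tF$ for $F\in C_b(P(S))$. Each holds on $\Pfs(S)$ and has both sides continuous, so each holds on $P(S)$.
\end{proof}

\section{Finite Support}
\label{sec:finite}

The comparison with Kingman's coalescent is needed only for the finite chain, since the bound it gives survives weak limits.

\begin{prop}\label{prop:finite}
If $\mu\in\Pcs(S)$ and $t>0$, then $P_t(\mu,\Pfs(S))=1$.
\end{prop}

\begin{proof}
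For $m\ge1$ let $A_m=\{\nu\in P(S):\#\supp\nu\le m\}$. A measure lies outside $A_m$ exactly when it charges each of some $m+1$ disjoint open sets. By the portmanteau theorem this is an open condition, so $A_m$ is closed.

Let $K=\supp\mu$. Since $r$ is continuous and, by (H1), positive, there is $c\in(0,\infty)$ with $r\ge c$ on $K\times K$. Start the finite MC from any $\nu\in\Pfs(K)$. When it has $k$ atoms, it loses one at rate at least $c\binom k2$. The expected time to reach $A_m$ is therefore at most
\begin{equation}\label{eq:kingman}
\sum_{k>m}\frac{2}{ck(k-1)}=\frac2{cm}.
\end{equation}
By Markov's inequality, $P_t(\nu,A_m)\ge1-2/(cmt)$.

Let $\nu\to\mu$ within $\Pfs(K)$, which is possible by (F1). Since $A_m$ is closed, Feller continuity and the portmanteau theorem give $P_t(\mu,A_m)\ge1-2/(cmt)$. Now let $m\to\infty$.
\end{proof}

\section{Martingales and Cadlag Paths}
\label{sec:paths}

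The space $P(S)$ need not be locally compact, so we derive path regularity directly from \eqref{eq:mean}.

\begin{prop}\label{prop:paths}
For every $\mu\in P(S)$ there is a Markov process with kernels $P_t$, started from $\mu$, whose paths are cadlag in $P(S)$.
\end{prop}

Throughout this section $q$ ranges over the non-negative rationals. We use two theorems of Doob about a bounded martingale $(Z_t)_{t\ge0}$ \cite[Sections II.1 and II.2]{RY}. First, almost surely $Z_q$ has a right limit at every $t\ge0$ and a left limit at every $t>0$. Second, if $Z\ge0$ then $\Prb(\sup_qZ_q>\epsilon)\le\E Z_0/\epsilon$ for every $\epsilon>0$.

\begin{proof}
Since $P(S)$ is Polish, Kolmogorov's extension theorem gives a Markov process $(\nu_t)$ with kernels $P_t$ and $\nu_0=\mu$. By \eqref{eq:mean}, $\nu_t(f)$ is a bounded martingale for every bounded Borel $f$. Apply Doob's first theorem to all $f$ in a countable dense set $D\subset C(\bar S)$. As $P(\bar S)$ is compact and $D$ separates measures, almost surely $\nu_q$ has one-sided limits in $P(\bar S)$ at all times.

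These limits lie in $P(S)$. Indeed, choose compact sets $K_j\subset S$ with $\mu(S\setminus K_j)\le4^{-j}$. By Doob's second theorem,
$$
\Prb\Big(\sup_q\nu_q(S\setminus K_j)>2^{-j}\Big)\le2^{-j}.
$$
By the Borel--Cantelli lemma, almost surely $\inf_q\nu_q(K_j)\ge1-2^{-j}$ for all large $j$. Each $K_j$ is closed in $\bar S$, so every limit point of the $\nu_q$ obeys the same bounds and is carried by $S$.

Outside a null set, therefore, $\mu_t=\lim_{q\downarrow t,\,q>t}\nu_q$ defines a cadlag path in $P(S)$. On the null set put $\mu_t\equiv\mu$. It remains to show that $\mu_t=\nu_t$ almost surely for each $t\ge0$.

Let $f\in D$ and $g(x_1,x_2)=f(x_1)f(x_2)$. For $q>t$, the martingale property and \eqref{eq:dual} give
$$
\E\big[(\nu_q(f)-\nu_t(f))^2\big]=\E\big[\nu_q(f)^2\big]-\E\big[\nu_t(f)^2\big]=\mu^{\otimes2}(Q_qg-Q_tg).
$$
This tends to zero as $q\downarrow t$, by right-continuity of the token process and bounded convergence. So almost surely $\mu_t(f)=\nu_t(f)$ for all $f\in D$, and hence $\mu_t=\nu_t$.
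\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Existence}

Propositions \ref{prop:kernel} and \ref{prop:paths} give a cadlag, Feller continuous Markov process from every initial measure. Let $\mu_0\in\Pcs(S)$ and $t_0>0$. By Proposition \ref{prop:finite}, $\mu_{t_0}\in\Pfs(S)$ almost surely. Since $P_t=M_t$ on $\Pfs(S)$, the Markov property shows that, given the past up to $t_0$, the process $(\mu_{t_0+t})_{t\ge0}$ has the finite-dimensional distributions of the finite MC started from $\mu_{t_0}$. Both processes are cadlag, so they have the same law. This is (2).

In particular, almost surely $\#\supp\mu_t\le\#\supp\mu_{t_0}$ for all rational $t\ge t_0$. This extends to all real $t\ge t_0$, because the paths are right-continuous and the sets $A_m$ are closed. Taking $t_0=1,\frac12,\frac13,\dots$ gives (1).

\subsection{Uniqueness}

Let $(\mu'_t)$ be another process as in the theorem, with kernels $P'_t$. Let $F\in C_b(P(S))$ and $t\ge0$, and start the process from $\mu\in\Pfs(S)$. For $s>0$, properties (1) and (2) give
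$$
\E F(\mu'_{s+t})=\E\, M_tF(\mu'_s)=\E\, P_tF(\mu'_s).
$$
Let $s\downarrow0$. The paths are right-continuous, and $F$ and $P_tF$ are bounded and continuous, so $P'_tF(\mu)=P_tF(\mu)$. Both sides are continuous in $\mu$, so by (F1) they agree on $P(S)$. Thus $P'_t=P_t$ for all $t$. Cadlag Markov processes with the same kernels and initial state have the same law. \qed

\section{Further Directions}
\label{sec:further}

Section 1.3 of \cite{Lanoue} raises the case of meeting rates that may vanish. The proof above covers it with one change.

\begin{prop}
Theorem \ref{thm:main} holds for any continuous symmetric rate $r\colon S\times S\to[0,\infty]$ that is infinite exactly on the diagonal. In particular it holds without {\rm(H1)}.
\end{prop}

\begin{proof}
Put $t_{ij}(x)=\infty$ when $r(x_i,x_j)=0$. Beyond the properties just listed, we used only positivity of $r$, and only to obtain \eqref{eq:kingman}.

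By continuity and compactness, $K$ can be partitioned into finitely many cells, say $L$, within each of which $r\ge1$. By the Cauchy--Schwarz inequality, any $k$ points of $K$ contain at least $k(k-L)/(2L)$ pairs that share a cell. So for $m\ge L$ we may replace \eqref{eq:kingman} by
$$
\sum_{k>m}\frac{2L}{k(k-L)},
$$
which also tends to zero as $m\to\infty$.
\end{proof}

Hypothesis (H2) cannot be dropped in general, by the example in \cite[Section 9.1]{Lanoue}. The construction in \cite{Lanoue} also represents $\mu_t$ as an almost sure limit of empirical measures of tokens. That representation is not part of Theorem \ref{thm:main}, and we have not reproved it.

\begin{thebibliography}{99}

\bibitem{ALS}
David Aldous, Daniel Lanoue, and Justin Salez.
\newblock The compulsive gambler process.
\newblock {\em Electron. J. Probab.}, 20(35):1--18, 2015. Section numbers refer to arXiv:1406.1214.

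\bibitem{Bil}
Patrick Billingsley.
\newblock {\em Convergence of probability measures}.
\newblock Wiley, New York, second edition, 1999.

\bibitem{DGP}
Andrej Depperschmidt, Andreas Greven, and Peter Pfaffelhuber.
\newblock Duality and the well-posedness of a martingale problem.
\newblock arXiv:1904.01564, 2019.

\bibitem{DK}
Peter Donnelly and Thomas~G. Kurtz.
\newblock Particle representations for measure-valued population models.
\newblock {\em Ann. Probab.}, 27(1):166--205, 1999.

\bibitem{Evans}
Steven~N. Evans.
\newblock Coalescing {M}arkov labelled partitions and a continuous sites genetics model with infinitely many types.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 33(3):339--358, 1997.

\bibitem{HOV}
Matthias Hammer, Marcel Ortgiese, and Florian V\"ollering.
\newblock A new look at duality for the symbiotic branching model.
\newblock arXiv:1509.00354, 2015.

\bibitem{Kec}
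Alexander~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, New York, 1995.

\bibitem{Lanoue}
Daniel Lanoue.
\newblock The metric coalescent.
\newblock arXiv:1406.1131, 2014.

\bibitem{Par}
K.~R. Parthasarathy.
\newblock {\em Probability measures on metric spaces}.
\newblock Academic Press, New York, 1967.

\bibitem{RY}
Daniel Revuz and Marc Yor.
\newblock {\em Continuous martingales and {B}rownian motion}.
\newblock Springer, Berlin, third edition, 1999.

\bibitem{RP}
L.~C.~G. Rogers and J.~W. Pitman.
\newblock Markov functions.
\newblock {\em Ann. Probab.}, 9(4):573--582, 1981.

\end{thebibliography}

\end{document}
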